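# Arboreal Ant Dynamics on General Graphs: Convergence and Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turtle ants maintain trails through the forest canopy using a pheromone that they lay as they walk and that evaporates over time. Garg, Shiragur, Gordon and Charikar modeled these trails as a bidirectional flow on a graph. For two parallel paths, they proved that constant flow selects the path that loses the fewest ants, and that increasing flow selects the shortest path. They conjectured that both results hold on general graphs. We disprove both parts of this conjecture, at every evaporation rate, with one graph on six vertices. We also prove convergence on general graphs when evaporation is slow. Under constant flow, the dynamics finds the minimum leakage path of any directed graph, from any initial state, once the evaporation rate is small relative to the gap between the best and second best routes. Under increasing flow, it finds the shortest paths of any acyclic graph, provided the rates of evaporation and growth are below inverse polynomial thresholds.

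## 1 Introduction

Some organisms solve network problems even though no part of the organism sees the network. Slime molds retract to short routes through a maze, and ant colonies settle on efficient trails. Models of these processes are easy to state and simulate, but their analysis often begins with parallel paths and needs new ideas to go further. For the slime mold model, that step was taken in [9, 10].

Here we take it for a model of the arboreal turtle ant. The trails of this species run along branches and vines, and field observations show that they tend to pass through few junctions [2]. Building on [3], Garg, Shiragur, Gordon and Charikar [1] proposed a model that explains this observation. They analyzed it on two parallel paths, and their simulations on larger graphs reached the optimal path in every instance. We ask what can be guaranteed on such graphs.

### 1.1 Summary of model and results

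Ants enter a directed graph at two terminals and travel in opposite directions. At a vertex they split in proportion to the pheromone on the available edges, and a fraction of them leaks away. Both streams add pheromone, which is multiplied by a factor $\delta<1$ at each step.

Theorems 1 and 2 of [1] concern two parallel paths. They give convergence to the minimum leakage path under constant flow, and to the shortest path under multiplicatively or additively increasing flow without leakage. Conjecture 1 of [1] asserts the same for general graphs. We obtain three results.

1. **Constant flow finds the minimum leakage path of any graph when decay is slow.** Cycles and arbitrary initial states are allowed. Without any gap between the best routes, the flow delivered to the terminals is still nearly optimal.
2. **Increasing flow finds the shortest paths of any acyclic graph when decay and growth are slow.** The increase need not follow a fixed additive or multiplicative rule, which addresses another question raised in [1].
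3. **The unrestricted conjecture is false.** For every $\delta$, it fails on a graph with six vertices under constant, multiplicatively increasing and additively increasing flow. On larger graphs, the selected path can be arbitrarily worse than the best one.

To our knowledge, the two-path theorems of [1] were the only convergence guarantees for this model. They hold for every $\delta$, whereas ours require $\delta$ close to 1. The third result shows that some restriction is unavoidable on general graphs.

A related line of work studies ants that walk one at a time and reinforce a set of edges after completing a trip. Kious, Mailler and Schapira proved that one such rule finds shortest paths on series-parallel graphs [4], and that another can fail to find them [5]. See [6, 7] for recent variants. Those results do not apply to the present model, in which two streams travel simultaneously and reinforce edges as they go.

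Our potential functions contain sums of logarithms of edge weights along a path. This idea comes from the slime mold literature [8, 9, 10]. There, an electrical flow ties the edges together instantaneously. Here flow is delayed and lost along the way, and most of our work goes into controlling these effects.

## 2 The Model

We use the model of [1] with the linear decision rule. Let $G=(V,E)$ be a directed graph on $n$ vertices, with a source $s$ that no edge enters and a destination $d$ that no edge leaves. The other vertices are called *interior*. Each has a leakage $l_v\in[0,1]$. We write $a_v=1-l_v$ and set $a_s=a_d=1$.

The state at time $t$ consists of nonnegative forward flows $f_v(t)$, backward flows $b_v(t)$ and pheromone levels $p_{uv}(t)$. The outgoing and incoming pheromone totals, and the normalized pheromone levels, are
$$O_u=\sum_v p_{uv},\qquad I_v=\sum_u p_{uv},\qquad \sigma_{uv}=\frac{p_{uv}}{O_u},\qquad \tau_{uv}=\frac{p_{uv}}{I_v}.$$
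The inflows $f_s(t),b_d(t)>0$ are prescribed. The rest of the state evolves as follows.

1. **Flow movement.** Edge $(u,v)$ carries flows $f_{uv}=f_u\sigma_{uv}$ and $b_{uv}=b_v\tau_{uv}$. For $v\ne s$ and $u\ne d$,
$$f_v(t+1)=a_v\sum_z f_{zv}(t),\qquad b_u(t+1)=a_u\sum_z b_{uz}(t).$$
2. **Pheromone update.** For a fixed $\delta\in(0,1)$,
$$p_{uv}(t+1)=\delta\big(p_{uv}(t)+f_{uv}(t)+b_{uv}(t)\big).$$

**Definition 1.** The *survival* $A_W$ of a walk $W$ from $s$ to $d$ is the product of $a_v$ over its vertices, with multiplicity. Its *leakage* is $1-A_W$. A path $P$ has *gap* $\gamma\in(0,1]$ if $A_W\le(1-\gamma)A_P$ for every other such walk $W$. The dynamics *converges to* $P$ if $\sigma_e(t)\to1$ and $\tau_e(t)\to1$ for all $e\in P$.

**Discussion of Modeling Assumptions.** This is the notion of convergence established in the proofs of [1]. An edge with no initial pheromone is never used, so we delete such edges and assume $p_e(0)>0$ on the rest. Flow that has no edge to take is lost.

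A unique minimum leakage path with positive survival has a positive gap unless it meets a cycle with no leakage. Indeed, erase cycles one at a time from any other walk. Either a different path remains, or the last cycle erased meets the optimal path. There are only finitely many paths and cycles.

## 3 Results

Full proofs appear in the supplementary material. Throughout, $C$ is a sufficiently large absolute constant.

### 3.1 Convergence to the Minimum Leakage Path and the Shortest Path

**Constant flow.** The first theorem places no restriction on the structure of the graph.

**Theorem 1.** *Let the inflows $f_s,b_d$ be constant. Let $P_1$ be a minimum leakage path, with survival $A>0$, and put $\theta=A\min(f_s,b_d)/(f_s+b_d)$. The following hold from every initial state.*

*(a) The flow delivered to the terminals satisfies*
$$\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\left(\frac{f_d(t)}{Af_s}+\frac{b_s(t)}{Ab_d}\right)\ \ge\ 2-\frac{Cn^3(1-\delta)}{\theta^2}.$$

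*(b) If $P_1$ has gap $\gamma$ and*
$$1-\delta\le\frac{\gamma\theta^2}{Cn^4},$$
*then the dynamics converges to $P_1$. Moreover, only a finite total amount of incoming flow ever strays from $P_1$.*

No routing can achieve more than 2 in part (a). If all interior vertices have the same leakage $l\in(0,1)$, then a unique path with the fewest vertices has gap $l$. Part (b) therefore extends the explanation of the field observations in [1] to arbitrary networks.

**Increasing flow.** Let $\Lambda(t)=f_s(t)+b_d(t)$. We say that the inflow *increases regularly with ratio $\alpha\ge1$* if $\Lambda(t)\to\infty$ and, for some constants $q\in(0,1)$ and $K$,
$$\left|\frac{\Lambda(t+1)}{\Lambda(t)}-\alpha\right|\le\frac Kt,\qquad \left|\frac{f_s(t)}{\Lambda(t)}-q\right|\le\frac Kt .$$
Multiplicative increase has $\alpha>1$. Additive increase with any slope has $\alpha=1$, as do polynomial and logarithmic growth of two proportional inflows. For a path $P$, write $\sigma_P=\prod_{e\in P}\sigma_e$ and $\tau_P=\prod_{e\in P}\tau_e$.

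**Theorem 2.** *Let $G$ be acyclic and without leakage, with every vertex on a path from $s$ to $d$. Let $L$ be the length of its longest path. Suppose the inflow increases regularly with ratio $\alpha$, and*
$$1-\delta\le\frac1{CL^2},\qquad \alpha-1\le\frac1{CL^3}.$$
*For every initial state there is a constant $K$ such that every path $P$ from $s$ to $d$ that is not shortest satisfies*
$$\sigma_P(t),\ \tau_P(t)\le K\Lambda(t)^{-1/K}.$$
*In particular, if the shortest path is unique, the dynamics converges to it.*

### 3.2 Cycles and Fundamental Limits

Let $H$ consist of the two paths
$$P_1:\ s\to v\to d,\qquad P_2:\ s\to u_1\to u_2\to d,$$
together with the cycle $v\to w\to v$.

**Theorem 3.** *For every $\delta\in(0,1)$ there is $\kappa>0$ with the following property. Start $H$ with no interior flow, pheromone $\zeta\in(0,\kappa]$ on the edges of $P_1$, and pheromone $1$ elsewhere. Consider any of these settings:*

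1. *$f_s=b_d=1$, and all interior vertices have the same leakage $l\in(0,\kappa]$;*
2. *there is no leakage, and $f_s(t)=b_d(t)=\alpha^t$ with $1<\alpha\le1+\kappa$;*
3. *there is no leakage, and $f_s(t)=b_d(t)=1+\beta t$ with $0<\beta\le\kappa$.*

*Then the dynamics converges exponentially fast to $P_2$, although $P_1$ is the unique optimal path. The same holds for all sufficiently nearby initial states.*

This refutes Conjecture 1 of [1]. It also shows that the threshold in Theorem 1(b) must depend on the gap, and that acyclicity cannot be dropped from Theorem 2, however close $\delta$ is to 1.

The failure is not confined to near ties. The next result shows that the error in Theorem 1(a) must depend on the graph.

**Theorem 4.** *Let $\delta,A_2\in(0,1)$ and $f_s=b_d=1$. Give $P_2$ survival $A_2$, with no leakage elsewhere. If the cycle of $H$ is replaced by a sufficiently long cycle through $v$, then the dynamics converges to $P_2$ from some initial state with positive pheromone on every edge.*

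## 4 Proof Ideas

### 4.1 Convergence under Slow Decay

The potential in [1] is a minimum of pheromone ratios at the two terminals. In a general graph, decisions are made at every vertex, and pheromone levels can differ by unbounded factors. We work instead with the scale-free *reinforcement rates* $x_u=f_u/O_u$ and $y_v=b_v/I_v$, for which
$$p_{uv}(t+1)=\delta\,p_{uv}(t)\,\big(1+x_u(t)+y_v(t)\big).$$

For Theorem 1, a random walk run backward in time shows that all rates eventually fall below $4n(1-\delta)$. We then compare rates along $P_1$. Each edge gives one inequality, because its normalized pheromone cannot exceed 1. Each vertex gives another, from a quadratic potential that measures the imbalance between its two streams. When we add these inequalities, everything cancels except the shortfall in delivered flow and a small error. If $P_1$ has a gap, the error is at most half of the shortfall plus a constant. The total shortfall is then finite.

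For Theorem 2, we show that the rates become nearly uniform across the graph. We then assign each path a potential whose increment is the same for all paths, up to second order. A longer path has more vertices, each of which would contribute about $2\log\Lambda(t)$ to its potential if the path kept a fixed share of the flow. To compensate, its share must vanish.

### 4.2 Cycles and Fundamental Limits

In $H$, the first ants to try $P_1$ are diverted into the cycle and remain there. More of them reach $v$ at odd times than at even times, and the cycle preserves this imbalance. The pheromone on $P_1$ is consequently multiplied by factors close to $1+r$ and $1-r$ in turn, for some $r>0$. Their product is less than 1, which outweighs a small advantage in leakage or length. The same gap between arithmetic and geometric means is familiar from population growth in a varying environment [11].

## 5 Discussion

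Proportional splitting of a bidirectional flow can find optimal paths in arbitrary networks, provided the pheromone lasts long enough to average out fluctuations in traffic. Cycles can preserve such fluctuations and lead the colony to abandon the best path.

We have not optimized our thresholds, and they do not cover the value $\delta=0.9$ used in the simulations of [1]. We also leave open whether the conjecture holds on acyclic graphs for every $\delta$, since both counterexamples use a cycle.

# Supplementary Material

We write $\epsilon=1-\delta$ and $\Delta X(t)=X(t+1)-X(t)$. Quantities without a time argument are evaluated at $t$. Constants in $O(\cdot)$ are absolute. The letter $K$ denotes a positive constant that may change between occurrences and may depend on the instance and initial state, but not on time.

Reversing all edges and exchanging the two streams preserves the model. Every statement therefore has a *mirror image*, which we use without separate proof.

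## A Proofs of Convergence

In this section, pointwise estimates are asserted for all sufficiently large $t$. The symbol $\sum_t$ means $\sum_{t=1}^T$, and finitely many early terms are absorbed into $K$.

### A.1 Reinforcement rates

Define
$$x_u=\frac{f_u}{O_u},\qquad y_v=\frac{b_v}{I_v},\qquad \bar x_v=\sum_u\tau_{uv}x_u,\qquad \bar y_u=\sum_v\sigma_{uv}y_v,$$
with value 0 when the relevant edges do not exist. The update rules give
$$
\begin{aligned}
p_{uv}(t+1)&=\delta p_{uv}(1+x_u+y_v),\\
O_u(t+1)&=\delta O_u(1+x_u+\bar y_u),\\
I_v(t+1)&=\delta I_v(1+\bar x_v+y_v),
\end{aligned}\tag{1}
$$
and, for $v\ne s$ and $u\ne d$,
$$f_v(t+1)=a_v\bar x_vI_v,\qquad b_u(t+1)=a_u\bar y_uO_u.\tag{2}$$
In particular,
$$\Delta\log\tau_{uv}=\log\frac{1+x_u+y_v}{1+\bar x_v+y_v}.\tag{3}$$

Let $v$ have both incoming and outgoing edges. Unrolling the pheromone update yields
$$a_vI_v(t)\le K\delta^t+\sum_{k=1}^{t}\delta^{t+1-k}f_v(k)+\sum_{k=1}^{t-1}\delta^{t-k}b_v(k),$$
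$$O_v(t+1)\ge\sum_{k=1}^{t}\delta^{t+1-k}f_v(k)+\sum_{k=1}^{t+1}\delta^{t+2-k}b_v(k).$$
Hence
$$a_vI_v(t)\le\delta^{-2}O_v(t+1)+K\delta^t.\tag{4}$$
Every pheromone level is at least $\delta^t/K$. So if all rates are bounded and $a_v>0$, then (1), (4) and its mirror image give
$$1/K\le I_v(t)/O_v(t)\le K.\tag{5}$$

Call an interior vertex $v$ *active* if $O_v(t)/\delta^t\to\infty$. By (1), an inactive interior vertex has $x_v\to0$. For an active vertex, (2) and (4) give
$$x_v(t)=\sum_u k_{vu}(t)\,x_u(t-1),\qquad k_{vu}(t)=\frac{a_vp_{uv}(t-1)}{O_v(t)},\qquad \sum_uk_{vu}(t)\le\delta^{-3}.\tag{6}$$

### A.2 Constant flow on a general graph (Theorem 1)

Put $c=\epsilon/\delta$ and $R=4n/\theta$. We may assume that $\epsilon R$ is below a small absolute constant, since otherwise (a) is trivial and the hypothesis of (b) fails. In particular, $\epsilon\le1/(12n)$.

The proof has three steps.

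- **Step 1** bounds the rates and shows that the initial pheromone on $P_1$ becomes negligible.
- **Step 2** bounds the shortfall in delivered flow by a small multiple of the deviation from equilibrium.
- **Step 3** bounds that deviation by the shortfall.

#### Step 1.

**Lemma 1.** *For large $t$, all rates are at most $4n\epsilon$.*

*Proof.* Every vertex $u$ with an outgoing edge satisfies
$$O_u(r)\ge\sum_{j=1}^r\delta^jf_u(r-j).\tag{7}$$
Thus $\limsup x_s\le c\le2\epsilon$. By symmetry, it remains to bound $x_v$ for active $v$.

Fix $J$, take $t$ large, and put $z=x_v(t)$. Run a random walk backward in time for at most $J$ steps, starting from $X_0=v$. From an active vertex $X_j$, it moves to $u$ with probability $\delta^3k_{X_ju}(t-j)$ and dies with the remaining probability. From any other vertex, it dies at the next step.

Let $Z_j=x_{X_j}(t-j)$ while the walk is alive, and $Z_j=0$ afterward. By (6),
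$$\mathbb E[Z_{j+1}\mid X_0,\dots,X_j]=\delta^3Z_j\,\mathbf 1[X_j\text{ active}].$$
So $Z_j$ is a nonnegative supermartingale with $\mathbb EZ_J\le\delta^{3J}z$. The walk visits a vertex that is not active at most once, and the rate there is at most $c+o(1)$. Telescoping gives
$$z\le\delta^{3J}z+(1-\delta^3)\sum_{j<J}\mathbb E\big[Z_j\mathbf 1[X_j\text{ active}]\big]+c+o(1).\tag{8}$$

Fix an active vertex $u$. By optional stopping, the first visit to $u$ contributes at most $z$ to the sum. Suppose this visit occurs at time $r$. Along a closed walk from $u$ at time $r-j$ to $u$ at time $r$, the product of the coefficients $k$ equals $O_u(r-j)/O_u(r)$ times the product of the corresponding factors $a$ and $\sigma$. For fixed $j$, the products of the $\sigma$'s sum to at most 1 over these walks.

The probability of being at $u$ again at time $r-j$ is therefore at most $\delta^{3j}O_u(r-j)/O_u(r)$. By (7), all visits after the first contribute at most
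$$\sum_{j\ge1}\delta^{3j}\frac{f_u(r-j)}{O_u(r)}\le1.$$

The sum in (8) is thus at most $(n-2)(z+1)$, and
$$z\,(1-\delta^{3J}-3n\epsilon)\le(3n-4)\epsilon+o(1).$$
Let $t\to\infty$ and then $J\to\infty$. Since $3n\epsilon\le1/4$, we obtain $\limsup x_v<4n\epsilon$. ∎

**Lemma 2.** *For each $e\in P_1$, the sequence $\delta^t/p_e(t)$ is summable.*

*Proof.* We show that $\sum_tx_u\ge T/K-K$ for each $u\ne d$ on $P_1$. By (1) and Lemma 1, this makes $p_e(t)/\delta^t$ grow exponentially.

At most $b_dT+K$ backward flow reaches $s$ by time $T$, so $\sum_tO_s\le KT$. The claim for $x_s=f_s/O_s$ follows from Cauchy–Schwarz.

Suppose the claim holds for $u$, and let $(u,v)\in P_1$ with $v\ne d$. Since $x_u+y_v\le1$, equation (3) gives $\Delta\log\tau_{uv}\ge x_u/2-\bar x_v$. As $\tau_{uv}\le1$, we get $\sum_t\bar x_v\ge\frac12\sum_tx_u-K$. Finally, (1), (2) and (5) give $x_v(t+1)\ge\bar x_v(t)/K$. ∎

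#### Step 2.

Write $P_1=(v_0,\dots,v_m)$ and $e_i=(v_{i-1},v_i)$. If all ants used $P_1$, the equilibrium flows and pheromone on $e_i$ would be
$$f_i^*=f_s\prod_{j<i}a_{v_j},\qquad b_i^*=b_d\prod_{j\ge i}a_{v_j},\qquad p_i^*=\frac{f_i^*+b_i^*}{c}.$$
The forward shares $q_i=f_i^*/(f_i^*+b_i^*)$ satisfy
$$1-\theta\ge q_1\ge\dots\ge q_m\ge\theta.$$
Set $q_0=1$ and $q_{m+1}=0$. For $0\le i\le m$, normalize the state by
$$F_i=\frac{f_{v_i}}{f_s\prod_{j\le i}a_{v_j}},\qquad B_i=\frac{b_{v_i}}{b_d\prod_{j\ge i}a_{v_j}},\qquad \hat O_i=\frac{O_{v_i}}{p_{i+1}^*},\qquad \hat I_i=\frac{I_{v_i}}{p_i^*},$$
with the conventions $\hat O_m=\hat I_0=1$. Note that $F_0=B_m=1$. For all $i$,
$$
\begin{aligned}
\hat O_i(t+1)&=\delta\hat O_i(t)+\epsilon\big(q_{i+1}F_i(t)+(1-q_{i+1})B_i(t+1)\big),\\
\hat I_i(t+1)&=\delta\hat I_i(t)+\epsilon\big(q_iF_i(t+1)+(1-q_i)B_i(t)\big).
\end{aligned}\tag{9}
$$
We also use the moving averages defined by $\phi_i(0)=\psi_i(0)=1$ and
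$$\phi_i(t+1)=\delta\phi_i+\epsilon F_i,\qquad \psi_i(t+1)=\delta\psi_i+\epsilon B_i.\tag{10}$$

Define the normalized rates
$$\xi_i=\frac{F_i(t)}{\hat O_i(t)},\qquad \bar\xi_i=\frac{F_i(t+1)}{\hat I_i(t)},\qquad \eta_i=\frac{B_i(t)}{\hat I_i(t)},\qquad \bar\eta_i=\frac{B_i(t+1)}{\hat O_i(t)}.$$
On the edge $e_i=(u,v)$ we have
$$x_u=cq_i\xi_{i-1},\quad \bar x_v=cq_i\bar\xi_i,\quad y_v=c(1-q_i)\eta_i,\quad \bar y_u=c(1-q_i)\bar\eta_{i-1}.$$
By Lemma 1, these four normalized rates are at most $R$.

We measure the deviation from equilibrium by
$$D(t)=\min\{1,\max_Z|Z-1|\}+|F_m(t)-1|+|B_0(t)-1|,$$
where $Z$ ranges over all $F_i,B_i,\phi_i,\psi_i,\hat O_i,\hat I_i$ at times $t$ and $t+1$. We will repeatedly use the following observation: a quantity that is always $O(R)$, and is $O(D)$ whenever $D\le1/2$, is $O(R\min\{1,D\})$.

**Lemma 3 (edges).** *For $1\le i\le m$,*
$$\sum_t(\xi_{i-1}-\bar\xi_i+\eta_i-\bar\eta_{i-1})\le K+O(\epsilon R^2)\sum_tD.$$

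*Proof.* By (3), Lemma 1 and the mean value theorem,
$$\frac{\Delta\log\tau_{e_i}}{cq_i}=(\xi_{i-1}-\bar\xi_i)\big(1+O(n\epsilon)\big).$$
The observation gives $\xi_{i-1}-\bar\xi_i=O(RD)$, so the error is $O(\epsilon R^2D)$. Sum over $t$ and use $\log\tau_{e_i}\le0$. The mirror image handles the other two terms. ∎

**Lemma 4 (vertices).** *For $0\le i\le m$,*
$$\sum_t(\xi_i-\bar\xi_i+\eta_i-\bar\eta_i)\ge-K-O(\epsilon R^2)\sum_tD.$$

*Proof.* Drop the index $i$, and write $q=q_i$ and $q'=q_{i+1}$, so that $q\ge q'$. Put
$$N=q\phi+(1-q)\psi,\qquad N'=q'\phi+(1-q')\psi,\qquad h=F-B.$$

We first replace $\hat O$ by $N'$ and $\hat I$ by $N$. Suppose $i<m$. The sequence
$$Y(t)=q'\phi(t)+(1-q')\psi(t+1)$$
satisfies the recursion (9) for $\hat O$, so $|Y-\hat O|\le K\delta^t$. By Lemma 2, $Y/\hat O-1$ is absolutely summable. Also,
$$N'(t)-Y(t)=\epsilon(1-q')(\psi-B),\qquad N'(t+1)-Y(t)=\epsilon q'(F-\phi).$$
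We have $F\le R\hat O$ and $B\le R\hat O(t-1)\le2R\hat O$. Both $q'\phi$ and $(1-q')\psi$ are at most $Y/\delta\le4\hat O$. By the observation, each of the ratios
$$N'(t)/\hat O(t),\qquad N'(t+1)/\hat O(t)$$
equals $1+O(\epsilon R\min\{1,D\})$ plus an absolutely summable term. In particular, both lie in $[1/2,2]$ for large $t$. It follows that $F/N'$ and $B/N'$ are at most $2R$.

For $i>0$, the mirror statements hold for $N$ and $\hat I$. The remaining cases need no replacement, since $N'=\hat O=1$ for $i=m$ and $N=\hat I=1$ for $i=0$. Up to $O(\epsilon R^2D)$ and an absolutely summable term, the summand in the lemma is therefore
$$\frac{F(t)}{N'(t)}-\frac{F(t+1)}{N(t+1)}+\frac{B(t)}{N(t)}-\frac{B(t+1)}{N'(t+1)}.$$
The two terms evaluated at $t+1$ are bounded, so shifting their index changes the sum by at most $K$. It remains to bound $\sum_th(1/N'-1/N)$ from below.

Consider the potential
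$$U=\frac{(q-q')(\phi-\psi)^2}{NN'}\ge0.$$
By (10), the next value of $\phi-\psi$ is $\delta(\phi-\psi+ch)$, and the next values of $N,N'$ are at least $\delta N,\delta N'$. Since $N-N'=(q-q')(\phi-\psi)$, expanding the square gives
$$\Delta U\le2ch\left(\frac1{N'}-\frac1N\right)+\frac{c^2h^2}{NN'}.$$
Summing and using $U\ge0$, we obtain
$$\sum_th\left(\frac1{N'}-\frac1N\right)\ge-K-\frac c2\sum_t\frac{h^2}{NN'}.$$

For $0<i<m$, both $|h|/N$ and $|h|/N'$ are $O(R\min\{1,D\})$. At a terminal, one of them is $O(R)$ and the other equals $|h|\le D$. In either case $h^2/(NN')=O(R^2D)$, which proves the lemma. ∎

Since $\bar\xi_0=\bar\eta_m=1$, $\xi_m=F_m$ and $\eta_0=B_0$, we have
$$\sum_{i=1}^m(\xi_{i-1}-\bar\xi_i+\eta_i-\bar\eta_{i-1})-\sum_{i=0}^m(\xi_i-\bar\xi_i+\eta_i-\bar\eta_i)=2-F_m-B_0.$$
Lemmas 3 and 4 now give
$$\sum_t(2-F_m-B_0)\le K+O(\epsilon nR^2)\sum_tD.\tag{11}$$

#### Step 3.

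Represent the flow leaving $s$ at time $t$ by a random ant that moves with the time-dependent probabilities $\sigma$. Its weight starts at 1 and is multiplied by $a_v$ at each visit to $v$.

Let $w_\infty\in[0,1]$ be its weight on reaching $d$ divided by $A$, or 0 if it never arrives. Put $\lambda(t)=\mathbb E[1-w_\infty]$. Define $\lambda'(t)$ likewise for backward ants, and let $M(T)=\sum_t(\lambda+\lambda')$. The flow initially in the graph contributes a bounded total to the arrivals, so
$$\sum_tF_m\le K+\sum_t(1-\lambda),\qquad \sum_tB_0\le K+\sum_t(1-\lambda').\tag{12}$$
In particular, $\sum_tD\le5T+K$. Substituting this in (11) proves part (a).

Now suppose $P_1$ has gap $\gamma$. Let $\pi(t)=\prod_i\sigma_{e_i}(t+i-1)$ be the probability that the ant follows $P_1$. Then $1-\pi(t)\le\lambda(t)/\gamma$. Since $F_i(t+i)\ge\pi(t)$,
$$\sum_t(1-F_i)^+\le K+M(T)/\gamma.\tag{13}$$

An upper bound on $F_i$ must allow for repeated visits. Let $w_1,w_2,\dots$ be the ant's weights at its visits to $v_i$, divided by $\prod_{j\le i}a_{v_j}$. Splicing the corresponding parts of its walk into $P_1$ shows that
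$$w_1\le1,\qquad w_{k+1}\le(1-\gamma)w_k,\qquad w_\infty\le w_k.$$
Thus $w_{k+1}\le(w_k-w_{k+1})/\gamma$, and so $\sum_kw_k\le1+(1-w_\infty)/\gamma$. The same geometric decrease bounds the total contribution of the initial flow by $K$. Taking expectations,
$$\sum_t(F_i-1)\le K+M(T)/\gamma.$$
Together with (13), this gives $\sum_t|F_i-1|\le K+3M(T)/\gamma$. The same bound holds for $B_i$.

The recursions (9) and (10) are convex combinations, and $M(T+1)\le M(T)+2$. So the bound also holds for $\phi_i,\psi_i,\hat O_i,\hat I_i$. Therefore $\sum_tD\le K+O(n/\gamma)M(T)$. By (11) and (12),
$$M(T)\le K+O\!\left(\frac{\epsilon n^4}{\gamma\theta^2}\right)M(T)\le K+\frac12M(T).$$
Hence $M$ is bounded and $1-\pi(t)$ is summable. In particular, $\sigma_{e_i}\to1$ for every $i$. The mirror image completes the proof of part (b). ∎

### A.3 Increasing flow on an acyclic graph (Theorem 2)

In this subsection put $c=\alpha/\delta-1$ and $g=\log\alpha$. The hypotheses give $c\le1/(48L^2)$. We first bound the rates, then show that they are nearly uniform, and finally compare paths.

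#### Step 1.

**Lemma 5.** *For large $t$, all $x_u$ with $u\ne d$ and all $y_v$ with $v\ne s$ lie in $[1/K,2c]$.*

*Proof.* Since $\sum_{j\ge1}(\delta/\alpha)^j=1/c$, inequality (7) gives $\limsup x_s\le c$. Inactive interior vertices have $x_v\to0$. Applying (6) in topological order gives $\limsup x_v\le\delta^{-3L}c<2c$ for every $v$. The same holds for $y_v$, so (5) applies.

Flow stays in the graph for at most $L$ steps, so all flows are at most $K\Lambda(t)$. Thus $O_s(t+1)\le\delta O_s(t)+K\Lambda(t)$. As $\delta<\alpha$, this implies $O_s\le K\Lambda$ and $x_s\ge1/K$. By (1), (2) and (5), every interior vertex satisfies $x_v(t+1)\ge\bar x_v(t)/K$. The lower bound follows in topological order. ∎

#### Step 2.

Write $X\approx_rY$ if $|\log(X/Y)|\le r$. For large $T$, let $D(T)$ now be the least $r$ such that
$$x_u(t)\approx_rqc,\qquad y_v(t)\approx_r(1-q)c$$
for all $t\ge T$, $u\ne d$ and $v\ne s$. It is finite by Lemma 5, and nonincreasing in $T$. The averages $\bar x$ and $\bar y$ obey the same estimates.

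**Lemma 6.** $D(T)\le4Lg+K/T$.

*Proof.* For $t\ge T$, equation (3) and Lemma 5 give
$$|\Delta\log\tau_{uv}|\le|x_u-\bar x_v|\le4cD(T),$$
and likewise for $\sigma_{uv}$. The logarithms of the inflows change by at most $g+K/T$ per step. Put
$$\omega=4cLD(T)+g+K/T,\qquad T'=T+L.$$

For $t\ge T'$, the flow $b_v(t)$ is a sum over paths from $v$ to $d$. Each term is an inflow times at most $L$ factors $\tau_e$, all evaluated at times in $[t-L,t]$. Advancing every time by one gives
$$b_v(t+1)\approx_\omega b_v(t).\tag{14}$$
In the expansion of $b_s(t+1)$, we may instead move every time to $t$. Since $\sum_P\tau_P(t)=1$, this gives
$$b_s(t+1)\approx_{L\omega}b_d(t).\tag{15}$$

For $t\ge2T$ and interior $v$, unroll the pheromone updates:
$$
\begin{aligned}
I_v(t)&=\delta^{t-T'}I_v(T')+\sum_{k=T'}^{t-1}\delta^{t-k}\big(f_v(k+1)+b_v(k)\big),\\
O_v(t+1)&=\delta^{t-T'}O_v(T'+1)+\sum_{k=T'}^{t-1}\delta^{t-k}\big(f_v(k+1)+b_v(k+2)\big),\\
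O_s(t)&=\delta^{t-T'}O_s(T')+\sum_{k=T'}^{t-1}\delta^{t-k}\big(f_s(k)+b_s(k+1)\big).
\end{aligned}
$$
By (1) and the lower bound in Lemma 5, the first term on each right side is at most a fraction $Ke^{-T/K}$ of the total. Moreover, $\sum_{k=T'}^{t-1}\delta^{t-k}\Lambda(k)/\Lambda(t)$ lies between two geometric sums with ratios $\delta/(\alpha\pm K/T)$. It is therefore within $K/T$ of $1/c$.

Using (14) and (15), we conclude that
$$I_v(t)\approx_{2\omega+K/T}O_v(t+1),\qquad O_s(t)\approx_{L\omega+K/T}\Lambda(t)/c.$$
By (2), these imply
$$x_v(t+1)\approx_{2\omega+K/T}\bar x_v(t),\qquad x_s(t)\approx_{L\omega+K/T}qc.$$
Propagating these estimates in topological order, and using their mirror images, we get
$$D(3T)\le3L\omega+K/T\le\tfrac14D(T)+3Lg+K/T.$$

So $Q(T)=T\,(D(T)-4Lg)$ satisfies $Q(3T)\le\frac34Q(T)+K$. It is therefore bounded above along $T_0,3T_0,9T_0,\dots$ for a large $T_0$. Monotonicity of $D$ finishes the proof. ∎

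#### Step 3.

For a path $P$ from $s$ to $d$, define
$$\Phi_P=\sum_{v\in P\setminus\{s,d\}}\log(f_vb_v)+\frac{1+c}{c}\sum_{e\in P}\left(\frac{\log\tau_e}{q}+\frac{\log\sigma_e}{1-q}\right).$$
Apply the mean value theorem to (3) in the variable $\log x$. For some $\tilde x$ between $x_u$ and $\bar x_v$,
$$\Delta\log\tau_{uv}=\frac{\tilde x}{1+\tilde x+y_v}\log\frac{x_u}{\bar x_v}.$$
The prefactor is within a factor $e^{2D(t)}$ of $qc/(1+c)$, and $D(t)\le1$ for large $t$. Hence
$$\frac{1+c}{cq}\,\Delta\log\tau_{uv}=\log\frac{x_u}{\bar x_v}+O(D(t)^2),$$
with a mirror image for $\sigma_{uv}$. At an interior vertex, (2) gives the exact identity
$$\Delta\log(f_vb_v)=\log\frac{\bar x_v\bar y_v}{x_vy_v}.$$
All interior rates cancel when we sum along $P$, leaving
$$\Delta\Phi_P=\log\frac{x_sy_d}{\bar x_d\bar y_s}+O(LD(t)^2).$$

The main term does not depend on $P$. Let $P_1$ be a shortest path. By Lemma 6,
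$$\Phi_P(t)-\Phi_{P_1}(t)\le K+O(L^3g^2)\,t\le K+\log\Lambda(t).\tag{16}$$
The last inequality is immediate if $g=0$. Otherwise it follows from $g\le1/(CL^3)$ and $\log\Lambda(t)\sim gt$.

Since all flows are at most $K\Lambda$,
$$\Phi_{P_1}\le2(|P_1|-1)\log\Lambda+K.$$
By Lemma 5 and (5), the quantities $f_v,b_v,I_v,O_v$ at an interior vertex are within constant factors of each other. So are $O_s,I_d,\Lambda$. It follows that $\sigma_P$ and $\tau_P$ are within a constant factor of each other. Iterating $I_v\ge\sigma_{uv}O_u$ along $P$ also gives $f_v,b_v\ge\Lambda\sigma_P/K$ at its interior vertices. Therefore
$$\Phi_P\ge2(|P|-1)\log\Lambda+K\log\sigma_P-K.$$

If $|P|>|P_1|$, substituting both bounds in (16) yields $K\log\sigma_P\le K-\log\Lambda$. This is the stated bound for $\sigma_P$, and hence for $\tau_P$. The last assertion of the theorem follows from $\sum_P\sigma_P=\sum_P\tau_P=1$. ∎

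## B Counterexamples

In this section $c=(1-\delta)/\delta$, so that $\delta(1+c)=1$.

### B.1 A graph on six vertices (Theorem 3)

In setting 1, multiply all flows and pheromone levels at time $t$ by $(1-l)^{-t}$. This removes the leakage, replaces $\delta$ by $\delta/(1-l)$, and preserves the normalized pheromone levels. The inverse rescaling is used in the simulations of [1].

After adjusting $\kappa$, all three settings are thus instances of the following one. There is no leakage, the decay factor is some $\delta'\in[\delta,(1+\kappa)\delta]$, and both inflows equal $\lambda(t)$, where
$$\lambda(0)=1,\qquad 1\le\lambda(t+1)/\lambda(t)\le1+\kappa.$$

The graph and initial state are their own mirror images. We use the following relations and their mirror images:
$$
\begin{aligned}
p_{sv}(t+1)&=\delta'p_{sv}(1+x_s+y_v),\qquad y_v\le b_v/p_{wv},\\
f_v(t+1)&=f_w+x_sp_{sv},\qquad f_w(t+1)=f_v-x_vp_{vd},\\
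p_{wv}(t+1)&=\delta'\big(p_{wv}(t)+f_w(t)+b_w(t+1)\big),\\
O_s(t+1)&\ge\delta'\big(O_s(t)+\lambda(t)+\lambda(t-2)(1-\tau_{vd}(t-2))\big)\qquad(t\ge2).
\end{aligned}\tag{17}
$$

**Step 1: the cycle fills unevenly.** Fix $t$ and let $\kappa\to0$, so that $\zeta\to0$ as well. The pheromone on the cycle is at least $\delta^t$. By induction on $t$, the rates $x_v,y_v$ tend to 0, and $O_s,\ p_{sv}/\zeta,\ f_v/\zeta,\ f_w/\zeta$ have limits $O^\circ,p^\circ,f_v^\circ,f_w^\circ$. The convergence is uniform over the admissible parameters. The limits satisfy $O^\circ(0)=p^\circ(0)=1$ and
$$O^\circ(t+1)=\delta\big(O^\circ+1+\mathbf 1[t\ge2]\big),\qquad p^\circ(t+1)=\delta(1+1/O^\circ)p^\circ.$$
Thus $O^\circ(t)\to2/c$. Since $\delta(1+c/2)<1$, the sequence $p^\circ(t)$ decays exponentially.

Put $j(t)=p^\circ(t)/O^\circ(t)$. The recursions show that
$$j(0)=j(1)=j(2)>j(3)>j(4)>\cdots>0.$$
By (17), $f_v^\circ(t)=j(t-1)+j(t-3)+\cdots$ and $f_w^\circ(t)=f_v^\circ(t-1)$. Define the two-periodic sequence
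$$h_t=\sum_{k\ge0,\ k\not\equiv t\ (\mathrm{mod}\ 2)}j(k),$$
and let $h=h_0+h_1$. Then $h_1>h_0>0$, and
$$f_v^\circ(t)-h_t\to0,\qquad f_w^\circ(t)-h_{t+1}\to0.$$

**Step 2: the imbalance suppresses $P_1$.** The two positive numbers $\delta(1+c/2+ch_t/h)$ are distinct and have mean 1, so their product is less than 1. Fix $\chi\in(0,1/4)$ small enough that
$$\mu_t=(1+\chi)\,\delta\left(1+\frac{(1+\chi)c}{2}+\frac{c\,(h_t+\chi h)}{(1-2\chi)h}\right)$$
also satisfies $\mu_0\mu_1<1$. Let $S<\infty$ bound $1+\mu_t+\mu_t\mu_{t+1}+\cdots$ for both parities of $t$.

Put $z=2/((1+\chi)c)$. Consider the following conditions together with their mirror images:

- **(I)** $O_s(t)/\lambda(t)\ge z$;
- **(II)** $|f_v(t)/\zeta-h_t|+|f_w(t)/\zeta-h_{t+1}|\le\chi h$;
- **(III)** $p_{wv}(t)/\zeta\ge(1-2\chi)h/c$.

If they hold at time $t$ and $\kappa\le\chi$, then (17) gives
$$x_s,y_d\le c,\qquad x_v,y_v\le3c,\qquad p_e(t+1)\le\mu_tp_e(t)\quad(e\in P_1).\tag{18}$$

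**Step 3: the imbalance persists.** By Step 1, we can fix $T\ge2$ so that, for all sufficiently small $\kappa$, the following hold at time $T$. Condition (I) is strict, the left side of (II) is less than $\chi h/2$, and $p_e(T)/\zeta<\chi h/(8cS)$ for $e\in P_1$. Condition (III) is also strict for small $\kappa$, because $p_{wv}(T)\ge\delta^T$.

Suppose the conditions hold at times $T,\dots,t$. By (18),
$$\sum_{k=T}^{t+1}\frac{p_e(k)}{\zeta}\le\frac{\chi h}{8c}\qquad(e\in P_1).\tag{19}$$
By (17), the left side of (II) increases in one step by at most $(x_sp_{sv}+x_vp_{vd})/\zeta$. By (18) and (19), these increases total at most $\chi h/2$. This proves (II) and its mirror image at time $t+1$.

It follows that $f_w(t)+b_w(t+1)\ge\zeta(1-2\chi)h$. Since $\delta(1/c+1)=1/c$, equation (17) gives (III) at time $t+1$.

For (I), note that $\tau_{vd}(k)<K_0\zeta$ for $T-2\le k\le t$, where $K_0$ depends only on $\delta$. For $k\ge T$ this follows from (19) and the mirror image of (I). For the two earlier times it follows from Step 1. Hence
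$$\frac{O_s(t+1)}{\lambda(t+1)}\ge\frac{\delta}{1+\kappa}\left(z+1+\frac{1-K_0\kappa}{(1+\kappa)^2}\right).$$
As $\kappa\to0$, the right side tends to $\delta(z+2)$, which exceeds $z$ because $z<2/c$. So (I) holds at time $t+1$ once $\kappa$ is below a threshold independent of $t$.

The conditions therefore hold for all $t\ge T$. By (18), the pheromone on $P_1$ decays exponentially, while $O_s,I_d\ge z$. Thus $\sigma_{sv}$ and $\tau_{vd}$ tend to 0 exponentially, and the dynamics converges to $P_2$.

The induction starts from finitely many strict inequalities at times up to $T$, and it does not require the state to be symmetric. By continuity, it applies to all sufficiently nearby initial states. ∎

### B.2 Arbitrarily large loss (Theorem 4)

Let $\rho=\delta\big(1+c/(1+A_2/2)\big)$, which is less than 1, and fix $\rho'\in(\rho,1)$. Take any cycle length $N$ with $5(\rho')^{N-1}<1$. Set $\mu_t=5$ if $N$ divides $t$, and $\mu_t=\rho'$ otherwise.

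Start with $f_v=b_v=1$ and no other flow on the cycle. Give the vertices of $P_2$ the flows they would carry if all ants used $P_2$. Put pheromone $1$ on the cycle, $(1+A_2)/c$ on $P_2$, and a sufficiently small $\zeta>0$ on $P_1$. In this proof, $K$ is independent of $\zeta$.

We prove by induction that
$$\delta\big(1+x_s(t)+y_v(t)\big)\le\mu_t,\tag{20}$$
together with its mirror image. Suppose both hold before time $t$. The four rates involved are then at most $5/\delta$ before time $t$. Since $\mu_0\cdots\mu_{N-1}<1$, equation (1) gives $\sum_{k\le t}p_e(k)\le K\zeta$ for $e\in P_1$.

We always have $I_d\ge\delta$, so $\tau_{vd}\le1/2$ up to time $t$. At least $A_2/2$ backward flow therefore crosses $(s,u_1)$ at each of these steps. This gives $O_s(t)\ge(1+A_2/2)/c$, and so $\delta(1+x_s(t))\le\rho$.

The total flow entering or leaving the cycle before time $t$ is at most $K\zeta$. Hence, for $k\le t$, both $f_v(k)$ and $b_v(k)$ are within $K\zeta$ of $\mathbf 1[N\text{ divides }k]$. Since $I_v(k)\ge\delta f_v(k)$, we have $I_v(k)\ge\delta/2$ at multiples of $N$. It follows that $I_v(k)\ge\delta^N/2$ for all $k\le t$.

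If $N$ divides $t$, then $\delta y_v(t)\le4$. Otherwise $\delta y_v(t)\le K\zeta\le\rho'-\rho$. In both cases (20) holds at time $t$, and so does its mirror image.

The pheromone on $P_1$ therefore decays exponentially, while $O_s,I_d\ge\delta$. The dynamics converges to $P_2$. ∎
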